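\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{On the Gauss Map of Properly Immersed Minimal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gauss map of a properly immersed minimal disc in $\R^3$ can miss four points of the sphere, the largest number allowed by Fujimoto's theorem. We prove this for an explicit open dense set of quadruples, and with any bordered Riemann surface in place of the disc.
\end{abstract}

\section{Introduction and Preliminaries}

A central theme in the global theory of minimal surfaces in $\R^3$ is the relation between the behaviour of a surface at infinity and the set of directions missed by its normals.

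After the work of R. Osserman \cite{os} and F. Xavier \cite{xa}, H. Fujimoto \cite{fu} showed in 1988 that this set has no more than four points when the surface is complete and not flat. Two classical families reach the bound. Scherk's surfaces are proper, but their topology is infinite. The surfaces of K. Voss (see \cite[Theorem 8.3]{os}) are discs, but they are not proper, since each point of the image is covered infinitely often. In 1998 F. J. L\'opez and F. Mart\'{\i}n \cite{lm} obtained complete annuli with four omitted values, which cover M\"obius strips. They lifted the Voss data to an annulus and removed the periods with a holomorphic factor.

Properness together with finite topology is much harder to combine with omitted values. If the ends are conformally punctures and three values are omitted, then the total curvature is finite by Picard's theorem, and a theorem of Osserman excludes a fourth value. This covers all embedded surfaces of finite topology \cite{mp}. Whether three values can be omitted in this situation is a well known open problem (see \cite{kw}). The first proper minimal surface with the conformal type of the disc was found by S. Morales \cite{mo} in 2003. Arbitrary topological types were obtained by L. Ferrer, F. Mart\'{\i}n and W. H. Meeks \cite{fmm}, and arbitrary conformal types by A. Alarc\'on and F. J. L\'opez \cite{al}. These constructions modify the Gauss map by Runge approximation, which does not preserve three omitted values. In the opposite direction, F. J. L\'opez and J. P\'erez \cite{lp} proved parabolicity for certain proper surfaces with small Gauss image.

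As far as we know, no non flat proper example of finite topology with even three omitted values has been found. This leads to two questions:
\begin{enumerate}\sl
\item How many points can be omitted by the Gauss map of a non flat, properly immersed minimal surface of finite topology?
\item Can the universal covering map of a four-punctured sphere be the Gauss map of a proper minimal disc?
\end{enumerate}
The second one is an instance, for proper surfaces, of the problem of recognizing the Gauss maps of complete minimal surfaces (see \cite{ala}).

We answer both. Call four points of $\mathbb S^2$ \emph{admissible} if, for each of them, its antipode is not on the circle through the other three. This condition is open and dense, and it holds for the vertices of a regular tetrahedron.
\begin{quote}
{\bf Theorem} {\em Every bordered Riemann surface, and in particular the disc, has a proper conformal minimal immersion in $\R^3$ whose Gauss map omits exactly four prescribed admissible points.}
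\end{quote}
So the answer to the first question is four, for every finite orientable topological type. We make no claim about quadruples which are not admissible.

We keep the Gauss map of the Voss surface and multiply its Weierstrass form by a slowly varying function $h$, built step by step towards the boundary. One part of $\log h$ is a Bergman type projection of a subharmonic function. It forces the sum of the distance to the origin and the local scale of the surface to diverge. A second part turns the almost flat wings of the surface away from the origin. A third part pushes the rest of the surface off the origin, and here we adapt S. K. Donaldson's colouring argument \cite{do}. The kernel in Lemma \ref{kernel} is the logarithm of a primary factor of the kind used in canonical products on the disc \cite{ts}.

We now fix the background. Identify $\mathbb S^2$ with $\overline\C$ by stereographic projection. A \emph{Weierstrass form} with Gauss map $g$ is a holomorphic $\C^3$-valued $1$-form without zeros of the type
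$$\Theta=\left(\tfrac12(1-g^2),\tfrac i2(1+g^2),g\right)\eta .$$
If $\Theta$ is exact, then $\Re\int\Theta$ is a conformal minimal immersion with Gauss map $g$ and vanishing flux \cite{os}. A \emph{bordered Riemann surface} $M$ is the interior of a compact connected Riemann surface $\overline M$ with nonempty smooth boundary. We use the following notation:
\begin{itemize}
\item $\D$ is the unit disc, and $\langle\cdot,\cdot\rangle$ is the complex bilinear extension of the scalar product of $\R^3$.
\item $\nabla$, $\Delta$, $dA$ and the balls $B(z,r)$ refer to a metric of curvature $-1$.
\item $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. The positive constants $c,C$ may change from line to line.
\end{itemize}

The proof of Theorem \ref{main} relies on two known facts.
\begin{theorem}\label{known}
Let $M$ be a bordered Riemann surface.
\begin{enumerate}
\item There is a proper holomorphic map $M\to\D$. It extends holomorphically across $\partial M$, where it has no critical points.
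\item Each nonconstant meromorphic function on $M$ is the Gauss map of an exact Weierstrass form $\Theta$. The periods of $f\Theta$, for $f$ holomorphic on $M$, give all homomorphisms $H_1(M,\mathbb Z)\to\C^3$.
\end{enumerate}
\end{theorem}
The first is due to L. Ahlfors \cite{ah}. The second is due to A. Alarc\'on, F. Forstneri\v c and F. J. L\'opez \cite[Corollary 1.2 and Lemma 3.2]{afl}.

\section{Main Theorem}

We prepare the proof with several lemmas. The first three concern the Voss data, and their constants depend only on these data.

Let $n_1,\dots,n_4\in\mathbb S^2$ be admissible. After a rotation, their stereographic images $a_1,\dots,a_4$ are finite. On $\Sigma=\overline\C-\{a_1,\dots,a_4\}$ consider the complete hyperbolic metric and the Weierstrass form
$$\Phi=\left(\tfrac12(1-q^2),\tfrac i2(1+q^2),q\right)\frac{dq}{\prod_j(q-a_j)} .$$
Choose disjoint small cusp neighbourhoods $C_j=\{\Im\zeta\ge1\}/\varpi\mathbb Z$ of the $a_j$, with metric $|d\zeta|/\Im\zeta$ and the same width $\varpi$. Put $v_j=\Im\zeta-1$ on $C_j$ and $v_j=0$ elsewhere, and let $H=1+\sum v_j$. Then $|\nabla\log H|\le1$ and $|\Phi|\asymp H$. On $C_j$,
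\begin{equation}\label{cusp}
\Phi=\left(r_j+O(e^{-cH})\right)d\zeta,\qquad r_j=\frac{2\pi i}{\varpi}\operatorname{Res}(\Phi,a_j).
\end{equation}
For $h\in\C^*$ write $hr_j=\tau_j-i\nu_j$. The real vectors $\tau_j,\nu_j$ form an orthogonal basis of $n_j^\perp$ and have the same length $l_j\asymp|h|$. By the residue theorem, $\sum\nu_j=0$.

\begin{lemma}\label{adm}
For all $i$ and all $P\in\R^3$, we have $\sum_j\langle\tau_j,n_i\rangle^2\gtrsim|h|^2$ and $\sum_j|P\times\tau_j|\gtrsim|h||P|$.
\end{lemma}
\begin{proof}
If $n\in\mathbb S^2$ corresponds to $a\in\C$, then
\begin{equation}\label{normal}
\langle\Phi,n\rangle=-\frac{(q-a)(\bar aq+1)}{1+|a|^2}\,\frac{dq}{\prod_j(q-a_j)} .
\end{equation}
In a M\"obius coordinate sending the antipode of $n_i$ to $\infty$, the form $\langle\Phi,n_i\rangle$ is therefore a multiple of $dq/((q-b_1)(q-b_2)(q-b_3))$. Admissibility says that $b_1,b_2,b_3$ are not collinear. The residues at $b_1$ and $b_2$ have quotient $-(b_2-b_3)/(b_1-b_3)\notin\R$. So, whatever $h$ is, the numbers $\langle\tau_j,n_i\rangle$ do not all vanish. As $\tau_i\perp n_i$, the $\tau_j$ are not all parallel either. Homogeneity and compactness give both inequalities.
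\end{proof}

A \emph{state} is a triple $(q,h,X)\in\Sigma\times\C^*\times\R^3$. We attach to it the numbers
$$\sigma=|h|H(q),\qquad R=|X|+3\sigma,\qquad m=\frac\sigma R,\qquad \gamma=m^{9/8}+\frac m{\log(R/|h|)} .$$
Another state $(q,\tilde h,\tilde X)$ is \emph{$a$-close} to it if $|\log(\tilde h/h)|+|\tilde X-X|/\sigma\le a$. For $a\lesssim1$ the four numbers are then comparable. A \emph{leaf} is a family of states, parametrized by the universal covering of $\Sigma$, in which $h$ is constant and $dX=\Re(h\Phi)$.

Fix $\varrho>1+\operatorname{diam}\{H\le2\}$. Let $\chi*$ denote hyperbolic convolution with a smooth radial probability density that is positive exactly at distances less than $\varrho$, and put $\LL f=\Delta(\chi*f)$. Then $\LL f\ge0$ if $f$ is subharmonic, and $|\LL f(z)|\lesssim\sup_{B(z,\varrho)}|f|$. Since $\Delta v_j$ is the length measure of $\partial C_j$, we have $\LL v_j\gtrsim1$ on $\{H\le2\}$.

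\begin{lemma}\label{model}
There is a continuous function $\Psi$ of the state, locally Lipschitz in $(h,X)$, such that:
\begin{enumerate}
\item $\Psi=\log R+O(1)$, and $\Psi$ differs by $O(am^{7/8})$ at $a$-close states, for $a\lesssim1$.
\item On a leaf, the oscillation of $\Psi$ on a ball of radius $\varrho$ is $O(m^{7/8})$.
\item On a leaf, $\LL\Psi\gtrsim\gamma$.
\item On a leaf, where $H\le2$, $\displaystyle\LL\Psi\gtrsim m\log\frac R{|h|+|\langle X,n_i\rangle|}$ for $i=1,\dots,4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $c_0>0$ so that $c_0H^{-1}dA$ has mass $\varpi$. Solving a Poisson equation on $\overline\C$ we get functions $\beta_j$ with $\Delta(v_j+\beta_j)=c_0/H$. They are bounded, because $\Delta H^{-1}=2H^{-1}$ in the cusps. For $\eta_1>0$ small and $N\ge3$ large define
$$P=X-\sum v_j\nu_j,\qquad \rho^2=|P|^2+N^2|h|^2,\qquad d_j^2=\rho^2-\langle P,\tau_j\rangle^2/l_j^2,$$
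$$Q^2=\rho^2+\sum(2l_jv_jd_j+l_j^2v_j^2),\qquad s=\frac{\sum l_jv_j}Q,\qquad A_j=\frac{l_jd_j-\langle P,\nu_j\rangle}{Q^2}-\frac{\eta_1l_j}Q,$$
$$\Psi_1=\log Q-\eta_1f(s)+\sum A_j\beta_j,\qquad\text{where } f(s)=s-\tfrac12s^{9/8}.$$
Note that $0\le s<1$ and $Q\asymp\rho+\sigma$.

\smallskip\noindent\emph{The Laplacian of $\Psi_1$.} By homogeneity take $|h|=1$. In this step the constants do not depend on $N$. Lemma \ref{adm} gives $\sum l_jd_j\gtrsim\rho\ge Q-CH$. As $\sum\nu_j=0$, we can fix $\eta_1$ so that
\begin{equation}\label{flux}
\sum A_j\ge c/Q-CH/Q^2 .
\end{equation}
We work on a ball of radius $\varrho$ in a leaf, and mark values at its centre with the superscript $0$. Let $H_1$ be a large constant.

Suppose $H^0>H_1$, so that the ball lies over one cusp. Drop the index of this cusp and write $\xi=\Re\zeta$. By (\ref{cusp}), up to an error $O(e^{-cH}/Q)$ in $\Psi_1$, we may replace the leaf by the flat one $P=P^0+(\xi-\xi^0)\tau$. There $d$ is constant and $Q=lS$, where $S=|\zeta-\zeta_*|$ and $\Im\zeta_*=1-d/l$. Thus $\log Q$ is harmonic. Moreover $s=v/S$ satisfies
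$$s_{\xi\xi}+s_{vv}\le-s/S^2,\qquad s_v\ge(1-s)/S .$$
Since $f'\ge7/16$ and $-f''\asymp s^{-7/8}$, it follows that
$$-\Delta f(s)\gtrsim \frac{H^2}{S^2}\left(s+s^{-7/8}(1-s)^2\right)\gtrsim(H/Q)^{9/8}.$$
Also $A_j=A_j^0+O(H/Q^2)$, and $\Delta\beta_j=c_0/H$ on the ball. By (\ref{flux}),
$$\LL\Psi_1\ge c(H/Q)^{9/8}+\frac c{HQ}-\frac{Ce^{-cH}}Q-\frac{CH}{Q^2}.$$
Fix $H_1$ so that half of the second term absorbs the third. The fourth is at most $CN^{-7/8}(H/Q)^{9/8}$.

Suppose $H^0\le H_1$. Taylor's formula gives
$$\log Q-\eta_1s=\log\rho^0+\frac{\langle P^0,X-P^0\rangle}{(\rho^0)^2}+\sum A_j^0v_j+O(Q^{-2}),$$
and $s^{9/8}=(\sum l_jv_j/Q^0)^{9/8}+O(Q^{-2})$. Hence $\Psi_1$ is the sum of $\sum A_j^0(v_j+\beta_j)$, a subharmonic function and an error $O(Q^{-2})$. So $\LL\Psi_1\ge c/(HQ)-C/Q^2$.

As $Q\ge N$, we can fix $N$ so that in both cases
\begin{equation}\label{psi1}
\LL\Psi_1\gtrsim(H/Q)^{9/8}+1/(HQ).
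\end{equation}
From now on $Q\asymp R$.

\smallskip\noindent\emph{A correction.} For $v\ge0$ let $E(x,v)=x\arctan(x/v)-v\log|x+iv|$, with $E(x,0)=\pi|x|/2$. We have
$$E_x=\arctan(x/v),\qquad E_v=-1-\log|x+iv|,\qquad E_{xx}=-E_{vv}\ge0 .$$
In particular, $E$ has modulus of continuity $O(a\log(1/a))$ on bounded sets. With $\alpha_{ij}=\langle\tau_j,n_i\rangle/l_j\in[-1,1]$, put
$$E_i=E\left(\frac{\langle P,n_i\rangle}Q,\frac{\sum_j\alpha_{ij}^2l_jv_j}Q\right),\qquad \Psi_2=\frac{s\log H}{\log(Q/|h|)}+\sum_iE_i .$$
Again take $|h|=1$, and let $\widehat E_i$ be obtained from $E_i$ by replacing $Q$ with $Q^0$.

If $H^0>H_1$ we pass to the flat leaf as before. The first term of $\Psi_2$ equals $l(H-1)\log H/(Q^0\log Q^0)+O(m^2)$, and $\Delta((H-1)\log H)=H+1$. The function $\widehat E_i$ is subharmonic because $\alpha_{ij}^2\ge\alpha_{ij}^4$. The identity $E(ax,av)=aE(x,v)-av\log a$ gives
$$E_i=\widehat E_i+E_i^0\log(Q^0/Q)+O(m^2\log(1/m)),$$
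and the middle term is harmonic. Therefore
$$\LL\Psi_2\ge cm/\log R-C\left(m^{9/8}+1/(HQ)\right).$$

If $H^0\le H_1$, then $m\asymp1/Q$ and the first term of $\Psi_2$ is $O(m)$. Freezing the first argument of $\widehat E_i$ and integrating $E_v$ in the second, we find
$$E_i=\text{constant}+\frac1{Q^0}\log\frac{Q^0}{1+|\langle P^0,n_i\rangle|}\ \sum_j\alpha_{ij}^2l_jv_j+O(m).$$
The logarithm is bounded below, so $\LL E_i\ge-Cm$. If $H^0\le2$, then Lemma \ref{adm} and $\LL v_j\gtrsim1$ improve this to
$$\LL E_i\ge cm\log\frac{R}{1+|\langle X,n_i\rangle|}-Cm .$$
In view of (\ref{psi1}), the function $\Psi=\Psi_1+\eta_2\Psi_2$ satisfies 3 and 4 for a small $\eta_2>0$.

\smallskip\noindent\emph{First order estimates.} All terms of $\Psi$ except $\log Q$ are bounded, and $|\partial_X\Psi|\lesssim1/R$. The derivatives with respect to $\log|h|$ and $\arg h$ are $O(\sigma)$ for $P$, $\rho$ and $Q$, they are $O(R)$ for $d_j$, and $O(1)$ for $\alpha_{ij}$. So they are $O(m)$ for every term of $\Psi$, apart from the contribution of the second argument of $E_i$. Over $C_j$ this contribution is
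$$O\left(|\alpha_{ij}|s\,(1+|\log(\alpha_{ij}^2s)|)\right)=O(m^{7/8}).$$
This proves 1. On a ball of radius $\varrho$ in a leaf, $\log Q$ and the arguments of $E_i$ vary by $O(m)$, and the remaining terms are themselves $O(m)$. This proves 2.
\end{proof}

\begin{lemma}\label{flat}
On the covering $\{\Im\zeta\ge1\}$ of $C_j$, let $h$ be holomorphic without zeros, with $H|h'/h|\le\theta\le1/100$, and let $dX=\Re(h\Phi)$. Write $\lambda=|\zeta|$ and $\Lambda(\lambda)=\lambda|h(i\lambda)|$. Then $\Lambda(\lambda)/\lambda^{1-\theta}$ is nondecreasing, $\sigma(\zeta)\le2\Lambda(\lambda)$, and
\begin{align}
X(\zeta)&=X(i)+\Re\left(r_jh(i\lambda)\zeta\right)+O(\theta\Lambda(\lambda))+O(|h(i)|),\label{w1}\\
\langle X(\zeta),n_j\rangle&=\langle X(i),n_j\rangle+O(|h(i)|+|h(\zeta)|).\label{w2}
\end{align}
\end{lemma}
\begin{proof}
The hypothesis gives $|\log(h(is)/h(i\lambda))|\le\theta|\log(s/\lambda)|$ and $|\log(h(\zeta)/h(i\lambda))|\le\theta\log(2\lambda/H)$. These imply the first two assertions, and also that $|h(i\lambda)|$ and $|h(\zeta)|$ are $O(\theta\Lambda+|h(i)|)$.

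Integrate $h(\Phi-r_jd\zeta)$ from $i$ up to $i\infty$ and then down to $\zeta$ along vertical lines. By (\ref{cusp}) the result is $O(|h(i)|+|h(\zeta)|)$, which gives (\ref{w2}). Integrate $h\,d\zeta$ from $i$ to $i\lambda$ and then along $|\zeta|=\lambda$. The result is $h(i\lambda)(\zeta-i+O(\theta\lambda))$, which gives (\ref{w1}).
\end{proof}

We fix $\theta\le1/100$ so that the term $O(\theta\Lambda)$ in (\ref{w1}) is at most $|\Re r_j|\Lambda/100$ for all $j$.

\medskip
Now let $M$ be a bordered Riemann surface, $\varphi:M\to\D$ a proper holomorphic map, and $g:M\to\Sigma$ the composition of $\varphi$ with the universal covering $\D\to\Sigma$. We keep the names $\Phi$ and $H$ for their pullbacks by $g$.

There is a meromorphic function $h_0$ near $\overline M$, without zeros or poles near $\partial M$, such that $h_0\Phi$ is an exact Weierstrass form on $M$. Indeed, first cancel the finitely many zeros of $\Phi$ by a meromorphic factor defined near $\overline M$. Theorem \ref{known} gives a further nowhere zero factor on $M$ which makes the form exact. It also gives functions $f_1,\dots,f_d$ whose products with this exact form have periods forming a basis of $H^1(M,\C^3)$. By the Runge theorem for maps into $\C^*$ and $\C$, we can approximate this factor and the $f_i$, on a compact core of $M$, by functions of the same kind defined near $\overline M$. The implicit function theorem then provides a factor $\exp\sum t_if_i$ which restores exactness.

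Each end of $M$ has a coordinate $z=x+iy$, with $0<y<4y_0$ and $x$ taken modulo a multiple of $2\pi$, in which $\varphi=e^{iz}$. We choose $y_0<1$ so that $\sinh y\,|h_0'/h_0|\le\theta/2$ there, and put $\Omega=\{0<y\le y_0\}$. There is one upper half-plane for each end. We treat them all simultaneously, and \emph{periodic} means invariant under the period of each one. From now on $\nabla$, $\Delta$, $dA$ and the distance $d(z,w)$ refer to $|dz|/y$. The convolution $\chi*$ still refers to the metric induced from $\Sigma$, which is the smaller and comparable metric $|dz|/\sinh y$. Constants may depend on all choices made so far.

For a periodic holomorphic function $D$ and $z=x+iy\in\Omega$ put
$$\|D\|=\max_{y_0\le\Im w\le3y_0}|D(w)|,\qquad [D]_z=\sup_{y\le s\le y_0}(s/y)^{1.05}|D(x+is)|+y^{-1.05}\|D\|,$$
where the maximum is taken over all the ends. Our multipliers will satisfy
\begin{equation}\label{bloch}
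\sinh y\,|h'/h|\le\theta\quad\text{on }\Omega .
\end{equation}

\begin{lemma}\label{periods}
To each periodic holomorphic $G$ with $\|G\|$ small one can assign an exact Weierstrass form $h\Phi$ on $M$ and a primitive $X=\Re\int h\Phi$, with $h=h_0$ for $G=0$, so that the following holds. Let $(\tilde h,\tilde X)$ correspond to $G+D$.
\begin{enumerate}
\item The function $\log(\tilde h/h)-D$ and its $z$-derivative are $O(\|D\|)$ on $\Omega$, and $\tilde X-X=O(\|D\|)$ on $\{y=y_0\}$.
\item If $h$ satisfies (\ref{bloch}), then $m(w)\lesssim e^{(1+\theta)d(z,w)}m(z)$ and $\sigma,m\gtrsim y^{1+\theta}$ on $\Omega$.
\item If also $[D]_z\lesssim1$, the states $(g,h,X)$ and $(g,\tilde h,\tilde X)$ are $O([D]_z)$-close at $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut $G$ off between the heights $2y_0$ and $3y_0$. Correct the result to a holomorphic function $\widehat G$ on $M$, using a bounded linear solution operator for $\bar\partial$ on a neighbourhood of $\overline M$. Put $h=h_0\exp(\widehat G+\sum t_if_i)$, where the implicit function theorem gives $t_i$, Lipschitz with respect to $\|\cdot\|$, which cancel the periods. Integrate from a fixed point of $M-\Omega$. Then 1 follows from Cauchy's estimates.

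Under (\ref{bloch}) we have $|\nabla\log\sigma|\le1+\theta$ and $|\nabla R|\lesssim\sigma$. Modulo the period, $z$ and $w$ are joined in $\Omega$ by a path of length at most $d(z,w)+C$. Integrating along it,
$$\frac{R(z)}{\sigma(z)}\le\frac{R(w)+C\int\sigma}{\sigma(z)}\lesssim e^{(1+\theta)d(z,w)}\frac{R(w)}{\sigma(w)} .$$
As $\sigma\asymp m\asymp1$ on $\{y=y_0\}$, we obtain 2. For 3, integrate $(\tilde h-h)\Phi$ down from $x+iy_0$, using 1 and $\sigma(x+is)\le(s/y)^{1.01}\sigma(z)$.
\end{proof}

For $z,w$ in the same half-plane define
$$u(z,w)=\frac{w-\bar w}{z-\bar w},\qquad t(z,w)=1-|1-u|^2=\frac{4\Im z\Im w}{|z-\bar w|^2}\asymp e^{-d(z,w)} .$$
We have $|u|\le2$ and $\Delta_zt=-t^2$. For a real function $U$ with bounded gradient on $\{y\le b\}$ define the holomorphic function
\begin{equation}\label{proj}
\PP U(z)=\frac i\pi\int_{\Im w\le b}u(z,w)^3\,\Im w\ \frac{\partial U}{\partial w}\,dA(w).
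\end{equation}
A \emph{weight} is a periodic function $\mu$ on $\Omega$ with $y^{0.45}\lesssim\mu\lesssim1$ and $\mu(w)\lesssim e^{0.45\,d(z,w)}\mu(z)$.

\begin{lemma}\label{kernel}
Let $b\le y_0$.
\begin{enumerate}
\item Let $\mu$ be a weight, and let $\nu$ be a periodic complex measure on $\{y\le b\}$ with $|\nu|(B(w,1))\le a\mu(w)$ for $w\in\Omega$. For $k\ge3$, the function $D=\int u(\cdot,w)^kd\nu(w)$ satisfies on $\Omega$
$$y|D'|\le C_ka\mu,\qquad\|D\|\le C_kab^2,\qquad[D]_z\le C_ka\min\{\mu(z)(b/y)^{3/2},(b/y)^2\}.$$
\item Let $U$ be smooth and periodic on $\{y\le b\}$, with $\nabla U$ and $\Delta U$ bounded and $\Delta U\ge0$. Then there is a constant $C_U$ such that, on this set,
$$U(z)+\Re\PP U(z)\ge\frac1{8\pi}\int_{\Im w\le b}|u(z,w)|^4\,\Delta U\,dA(w)-C_U .$$
\end{enumerate}
\end{lemma}
\begin{proof}
As functions of $w$, both $|u|$ and $t$ vary by bounded factors on unit balls. So in 1 we may replace $|\nu|$ by $Ca\mu(z)t^{-0.45}dA$, or by $Ca\,dA$, on $\{\Im w\le3b\}$. For $\alpha\in\{0,0.45\}$, integration in $\Re w$ gives
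$$\int|u|^2t^{1-\alpha}dA\lesssim1,\qquad\int_{\Im w\le3b}|u|^3t^{-\alpha}dA\lesssim\int_0^{3b/y}s^{1-\alpha}(1+s)^{2\alpha-2}ds .$$
The first bound controls $D'$, since $y|\partial_zu^k|\le C_k|u|^2t$. The last integral is $O((b/y)^2)$ for $\alpha=0$, and $O((b/y)^{3/2})$ for $\alpha=0.45$. Apply this at the points $x+is$, where $\mu(x+is)\lesssim(s/y)^{0.45}\mu(z)$. Together with $y^{-1.05}b^2\lesssim\mu(z)(b/y)^{3/2}$, this proves 1.

For 2, cutting $U$ off between the heights $b/2$ and $b$ changes every term by a bounded amount. Consider
$$\Gamma(z,w)=\log|1-u|+\Re\left(u+\tfrac12u^2\right)=\tfrac12\left(t+\log(1-t)\right)+\tfrac14\left(|u|^2+t\right)^2 ,$$
where we used $2\Re u=|u|^2+t$. Its Euclidean Laplacian in $w$ is $2\pi\delta_z+4\Re\,\partial_w\big(u^2/(z-\bar w)\big)$. Integration by parts gives
$$\frac1{2\pi}\int\Gamma\,\Delta U\,dA=U(z)+\Re\PP U(z).$$
There are no boundary terms, because $\Gamma=O(|u|^3)$ for small $u$ and $U=O(1+|\log y|)$. Finally, $t+\log(1-t)$ is integrable, with integral independent of $z$.
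\end{proof}

We shall also need the following function, computed by residues in $\Re w$:
$$F(z)=\frac1\pi\int t(w,i)\,u(z,w)^3dA(w)=32\int_0^\infty\frac{s^2\,ds}{(1+s)(1+2s-iz)^3}.$$
It is bounded and Lipschitz on $\{\Im z\ge0\}$, and it tends to $0$ at infinity. Since $F(0)$ is real and $-iF'(0)>0$, we can fix $x_0\in(0,1)$ with $\Im F(x_0)>0$.

\begin{lemma}\label{push}
Given $H_*\ge1$, there are an integer $k\ge4$ and $r,c_*\in(0,1)$ with the following property. Let $(h,X)$ correspond to $G$ and satisfy (\ref{bloch}). Let $H(w)\le H_*$, and suppose that $\varepsilon>0$ and $\Im w$ are small in terms of $H_*$. If $|X|<c_*\varepsilon\sigma(w)$ somewhere in $B(w,r)$, then for some $a\in\C$ with $|a|=1$ the immersion $\tilde X$ corresponding to
$$G+a\varepsilon\sum_{w'}u(\cdot,w')^k\qquad(w'\text{ running over the translates of }w\text{ by periods})$$
satisfies $|\tilde X|\ge c_*\varepsilon\sigma(w)$ on all of $B(w,r)$.
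\end{lemma}
\begin{proof}
Here constants may depend on $H_*$. Let $n$ be the normal at $w$ and $\sigma_0=\sigma(w)$. On the segment $z=w+is\Im w$, $s\ge0$, in $\Omega$, write $\langle h\Phi,n\rangle=\phi(s)\,ds$. By (\ref{normal}), (\ref{bloch}) and the compactness of $\{H\le H_*\}\subset\Sigma$, we have $\phi(s)=\phi'(0)s+O(\sigma_0s^2)$ for $s\le1$, with $|\phi'(0)|\asymp\sigma_0$. Everywhere on the segment $|\phi|\lesssim\sigma_0(1+s)^\theta$. As $u(z,w)=(1+s/2)^{-1}$,
$$\int u^k\phi\,ds=4\phi'(0)k^{-2}+O(\sigma_0k^{-3}).$$
Fix $k$ so that the first term dominates. By Lemma \ref{periods},
$$\tilde X(w)-X(w)=-\varepsilon\Re\left(a\int u^kh\Phi\right)+O\left(\varepsilon^2+\varepsilon(\Im w)^{0.95}\right)\sigma_0 ,$$
and $|\nabla(\tilde X-X)|\lesssim\varepsilon\sigma_0$ on $B(w,1)$. So, for a suitable $a$ and small $r$, there are constants $0<c_1<1<C_1$ such that on $B(w,r)$
$$\langle\tilde X-X,n\rangle\ge c_1\varepsilon\sigma_0,\qquad|\tilde X-X|\le C_1\varepsilon\sigma_0 .$$
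Decreasing $r$, we also have $|\langle X(z)-X(z'),n\rangle|\le\frac{c_1}{4C_1}|X(z)-X(z')|$ on this ball.

Put $c_*=c_1/8$, and suppose that both $|X(z)|$ and $|\tilde X(z')|$ are less than $c_*\varepsilon\sigma_0$. Then $X(z)-X(z')$ has normal component at least $\frac34c_1\varepsilon\sigma_0$ and length at most $\frac54C_1\varepsilon\sigma_0$. This contradicts the previous inequality.
\end{proof}

\noindent{\bf The construction.} We use the parameters below. Each is chosen small or large enough in terms of the preceding ones, and constants do not depend on them unless we say so.
\begin{itemize}
\item A small $\kappa>0$. Put $J_0=\lceil2\pi/(\kappa\Im F(x_0))\rceil$ and $K=2^{J_0}$.
\item A small $\delta>0$. Let $k,r,c_*$ be given by Lemma \ref{push} for $H_*=\delta^{-3}$.
\item A large number $d_0$, a large integer $T$, and a large integer $n_0$.
\end{itemize}
Put $\Omega_0=\{y\le e^{-n_0}\}$ and $B_n=\{e^{-n-1}<y\le e^{-n}\}$. Choose a maximal periodic $r$-separated subset of $\Omega_0\cap\{H\le H_*\}$, and call its points \emph{centres}. Give them colours $p=1,\dots,L$, periodically, so that distinct centres of the same colour are at distance at least $d_0$. Put $\varepsilon_p=e^{-7pT/4}$. Fix a smooth $\psi:\R\to[0,1]$ equal to $0$ near $(-\infty,1]$ and to $1$ near $[2,\infty)$.

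A \emph{wing} is a component $W$ of $g^{-1}(C_j)$, for some $j$, which lies in $\Omega_0$. It is a copy of a horodisc. Its highest point $z_W=x_W+iy_W$ is its \emph{entrance}. As cusp coordinate on $W$ we take
\begin{equation}\label{coord}
\zeta=-\tanh\frac{y_W}2\,\cot\frac{z-x_W}2=-\left(1+O(y_W^2)\right)\frac{y_W}{z-x_W},
\end{equation}
so that the entrance is $\zeta=i$.

Start with $G_{n_0-1}=G_{n_0}=0$. Let $(h_n,X_n)$ correspond to $G_n$, and put $U_n=\chi*\Psi(g,h_n,X_n)$. At time $n\ge n_0$ we perform three operations.

\smallskip
(a) For each wing $W$ over $C_j$ with entrance in $B_n$, put $\ell=|X_n(z_W)|/|h_n(z_W)|$. Call $W$ \emph{steered} if
$$\ell\ge\delta^{-2}\qquad\text{and}\qquad|\langle X_n(z_W),n_j\rangle|\le\delta|X_n(z_W)| .$$
In that case choose $J\in\{1,\dots,J_0\}$, the same for all translates of $W$, so that the vector
\begin{equation}\label{aim}
\Re\left(ir_jh_n(z_W)\,e^{i\kappa J\Im F(x_0)}\right)
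\end{equation}
makes an angle $O(\kappa)$ with $X_n(z_W)$. This is possible because (\ref{aim}) goes once around $n_j^\perp$ in steps of angle $\kappa\Im F(x_0)$, and $\delta\le\kappa$. Define the \emph{steering points}
$$w_\iota=x_W+s_\iota(i-x_0),\qquad s_\iota=\frac{Ky_W}{2^\iota\ell},\qquad\iota=1,\dots,J,$$
and put $V=-\kappa\psi(H)\sum_\iota t(\cdot,w_\iota)$ on $W$. Outside the steered wings put $V=0$.

\smallskip
(b) On $B_n$ define
$$U=\kappa\psi_nU_n+\kappa(1-\psi_n)U_{n-1}+V,\qquad\psi_n=\psi(\log(1/y)-n+1).$$
Add to $G_n$ the part of the integral (\ref{proj}) taken over $B_n$.

\smallskip
(c) For each colour $p$ with $n-pT\ge n_0$, go through the centres of colour $p$ in $B_{n-pT}$, one at a time modulo the period. If the current immersion satisfies $|X|<c_*\varepsilon_p\sigma(w)$ somewhere in $B(w,r)$, call the centre $w$ \emph{active} and add the term given by Lemma \ref{push} for $\varepsilon=\varepsilon_p$. The function obtained at the end is $G_{n+1}$.

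\smallskip
The functions $U$ and $V$ are smooth and periodic. By (\ref{coord}),
\begin{equation}\label{height}
H(w_\iota)\asymp|\zeta(w_\iota)|\asymp2^\iota\ell/K .
\end{equation}
Let $\omega(z)$ be the supremum of $t(z,w)$ over all steering points $w$ in the half-plane of $z$, or $0$ if there are none. For one wing we have $t(z,w_\iota)\asymp ys_\iota/(|z-x_W|+s_\iota)^2$, so the sum over $\iota$ is comparable to its largest term. Hence
\begin{equation}\label{Vb}
|V|+|\nabla V|+|\Delta V|\lesssim\kappa\omega\le\kappa .
\end{equation}

\begin{lemma}\label{conv}
The construction never stops, and all its multipliers satisfy (\ref{bloch}). The $G_n$ converge locally uniformly to $G=\PP U+A$, where $A$ is the sum of the terms added in {\rm(c)}. Let $h,X,\sigma,R,m,\gamma$ now refer to $G$, and put $\mu=(m+\omega)^{4/9}$. Then:
\begin{enumerate}
\item $|\nabla(U-V)|+|\Delta(U-V)|\lesssim\kappa m^{7/8}$ and $U=\kappa\log R+O(1)$ on $\Omega_0$.
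\item $m\gtrsim1$ at the active centres.
\item Within distance $\varrho+2$ of $B_n$ we have $y|h'/h|\lesssim\kappa\mu$. On the same set, each state occurring from time $n-1$ on is $O(\kappa\mu)$-close to the final one.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $h_{n-1}$ and $h_n$ satisfy (\ref{bloch}), and that $[G_n-G_{n-1}]_z\le1$ near $B_n$. On a ball of radius $\varrho+2$ about a point of $B_n$, both families of states are then $O(1)$-close to one leaf. Lemma \ref{model} gives assertion 1 on $B_n$, with $m$ and $R$ computed from $G_n$ and with constants independent of $n$. By (\ref{Vb}), $|\nabla U|\lesssim\kappa$ on $B_n$.

Now apply Lemma \ref{kernel} with the weight $1$, to the terms from (b) and to each colour separately. Any sum $D$ of terms added up to and during time $n$ satisfies
$$y|D'|+\|D\|\lesssim\kappa+C_k\sum_p\varepsilon_p\lesssim\kappa .$$
If these terms were added from time $n'-1$ on, those of colour $p$ have centres at height $O(e^{-n'+pT})$. So, at bounded distance from $B_{n'}$,
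$$[D]_z\lesssim\kappa+C_k\sum_p\varepsilon_pe^{3pT/2}=\kappa+C_k\sum_pe^{-pT/4}\lesssim\kappa .$$
For small $\kappa$, Lemma \ref{periods} closes the induction. Convergence follows from the factor $(b/y)^2$ in Lemma \ref{kernel}. The states in 3 are $O(\kappa)$-close to the final one, which proves 1. It also proves 2, because $|X(w)|\lesssim\sigma(w)$ when $w$ is declared active.

By Lemma \ref{periods}, $\mu$ is a weight, since $\frac49(1+\theta)<0.45$. We now know that $|\nabla U|\lesssim\kappa\mu$, and that $\mu\gtrsim1$ at active centres. Repeating the two estimates with this weight gives $y|G'|\lesssim\kappa\mu$ and $[D]_z\lesssim\kappa\mu(z)$. Finally $y|h'/h-G'|\lesssim y\lesssim\kappa\mu$ near $\Omega_0$, because $n_0$ is large. This proves 3.
\end{proof}

\begin{lemma}\label{wings}
Let $W$ be a wing over $C_j$.
\begin{enumerate}
\item $|X|\gtrsim\delta\sigma$ on $W\cap\{H\ge H_*\}$.
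\item If $W$ is steered, then $t(\cdot,w_\iota)\le m^{9/10}$ on $\Omega-(W\cap\{H\ge2\})$.
\item If $W$ is steered, then on $W\cap\{H\le2\}$ we have $\sum_\iota t(\cdot,w_\iota)\lesssim Km$ and $|h|+|\langle X,n_j\rangle|\lesssim\delta R$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the coordinate $\zeta$ and the notation of Lemma \ref{flat}, and put $l=|\Re r_j|$. By Lemma \ref{conv}, the state used in (a) is $O(\kappa)$-close to the final state at $\zeta=i$.

Suppose that $W$ is not steered, and take a point with $H\ge\delta^{-3}$ and $|X|\le l\sigma/4$. By (\ref{w1}), $\sigma\le2\Lambda(\lambda)\lesssim|X(i)|+|h(i)|$. If $\ell<\delta^{-2}$ this gives $\lambda^{1-\theta}\lesssim\delta^{-2}$, contrary to $\lambda\ge\delta^{-3}$. So $\ell\ge\delta^{-2}$, and it is the second condition in (a) that fails. Then $\sigma\lesssim|X(i)|$, and (\ref{w2}) gives $|X|\ge\frac\delta2|X(i)|-C\sigma/H\gtrsim\delta\sigma$. This proves 1 in this case. From now on $W$ is steered.

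\smallskip\noindent\emph{Proof of 2.} Let $w=w_\iota$. By (\ref{height}) and Lemma \ref{flat},
$$R(w)\lesssim\ell|h(i)|+\sigma(w),\qquad\sigma(w)\gtrsim H(w)^{1-\theta}|h(i)|,\qquad\ell\lesssim KH(w).$$
Thus $m(w)\gtrsim K^{-1}H(w)^{-\theta}$. For $z$ outside $W\cap\{H\ge2\}$ we have
\begin{equation}\label{out}
t=t(z,w)\lesssim1/H(w)\lesssim K\delta^2 .
\end{equation}
Lemma \ref{periods} now gives $m(z)\gtrsim K^{-1}t^{1+2\theta}$. As $\frac9{10}(1+2\theta)<1$ and $\delta$ is small in terms of $K$, assertion 2 follows.

\smallskip\noindent\emph{Proof of 1.} Let $V_W$ be the part of $V$ carried by $W$ and its translates. Let $\omega'$ be defined as $\omega$, but without their steering points. By 2, applied to the other wings, $\omega'\le m^{9/10}$ on $W$. Lemma \ref{kernel} with the weight $(m+\omega')^{4/9}$ gives
\begin{equation}\label{rest}
|\nabla(\log h-\PP V_W)|\lesssim\kappa m^{2/5}\quad\text{on }W .
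\end{equation}
Integration by parts gives $\PP V_W=-\frac1\pi\int V_Wu^3dA$. We claim that, for $y\le y_W$,
\begin{equation}\label{turn}
\PP V_W(x_W+iy)=\kappa\sum_\iota F(x_0+iy/s_\iota)+O(\kappa).
\end{equation}
Indeed, the other translates of $W$ contribute $O(\kappa)$. Since $t$ and $u$ are invariant under the maps $z\mapsto az+b$ with $a>0$ and $b\in\R$, the sum is the contribution of $-\kappa\sum t(\cdot,w_\iota)$ with no cutoff. By (\ref{out}), the cutoff changes it by at most
$$C\kappa(K\delta^2)^{1/2}\sum_\iota\int t(w,w_\iota)^{1/2}|u(z,w)|^3dA(w)\lesssim\kappa J_0K^{1/2}\delta\le\kappa .$$
Here each integral is bounded by $C\int_0^\infty s^{-1/2}(1+s)^{-1}ds$, as one sees by normalizing $w_\iota=i$ and integrating first in $\Re w$. This proves (\ref{turn}).

Define $\lambda_1$ by $l\Lambda(\lambda_1)=2|X(i)|$. By (\ref{w1}), $R(i\lambda)\gtrsim|X(i)|$, so $m(i\lambda)\lesssim(\lambda/\lambda_1)^{1-\theta}$ for $\lambda\le\lambda_1$. Hence the integral of (\ref{rest}) from $i$ to $i\lambda_1$ is $O(\kappa)$. At the entrance the right side of (\ref{turn}) is $O(\kappa)$, because $y_W/s_\iota\ge\delta^{-2}/K$ and $F(\infty)=0$. Therefore
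$$\log\frac{h(i\lambda)}{h(i)}=\kappa\sum_\iota F(x_0+iy/s_\iota)+O(\kappa),\qquad1\le\lambda\le\lambda_1,$$
where $y\asymp y_W/\lambda$ is the height of the point $\zeta=i\lambda$. Since $\kappa J_0\lesssim1$, we get
\begin{equation}\label{axis}
|h(i\lambda)|\asymp|h(i)|\quad\text{for }\lambda\le\lambda_1,\qquad\lambda_1\asymp\ell .
\end{equation}

Suppose that $\frac12|X(i)|\le l\Lambda(\lambda)\le2|X(i)|$. Then $\lambda\asymp\ell$ and $y/s_\iota\asymp2^\iota/K$. As $F$ is Lipschitz, $\log(h(i\lambda)/h(i))=\kappa JF(x_0)+O(\kappa)$. By the choice of $J$, the vector $\Re(ir_jh(i\lambda))$ makes an angle $O(\kappa)$ with $X(i)$. So $\Re(r_jh(i\lambda)\zeta)$, whose length is $l\Lambda(\lambda)$, makes an angle at most $\pi/2+O(\kappa)$ with $X(i)$. It follows that
$$|X(i)+\Re(r_jh(i\lambda)\zeta)|\ge\tfrac13\left(|X(i)|+l\Lambda(\lambda)\right).$$
For the other values of $\lambda$ this follows from the triangle inequality. By (\ref{w1}) we conclude that on all of $W$
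\begin{equation}\label{away}
|X(\zeta)|\asymp R(\zeta)\asymp|X(i)|+\Lambda(\lambda).
\end{equation}
In particular 1 holds.

\smallskip\noindent\emph{Proof of 3.} The map $z\mapsto\zeta$ does not increase hyperbolic distances. So (\ref{height}) gives, on $W$,
\begin{equation}\label{tw}
t(\cdot,w_\iota)\lesssim\frac{H\,H(w_\iota)}{(\lambda+H(w_\iota))^2}.
\end{equation}
Take $\zeta$ with $H\le2$, and consider the vertical segment from $\Re\zeta+i\lambda$ down to $\zeta$. At its point of height $s$ we have $m\lesssim(s/\lambda)^{1-\theta}$ by (\ref{away}), and $\omega\lesssim s/\lambda+m^{9/10}$ by (\ref{tw}) and 2. So $\mu$ has bounded integral along the segment, and Lemma \ref{conv} yields $|h(\zeta)|\asymp|h(i\lambda)|$. With (\ref{axis}) and (\ref{away}) this gives $m(\zeta)\asymp1/(\ell+\lambda)$. Hence
$$\sum_\iota t(\cdot,w_\iota)\lesssim\frac1{\lambda+\ell/K}\lesssim Km .$$
Finally, (\ref{w2}) gives $|h|+|\langle X,n_j\rangle|\lesssim\delta|X(i)|+|h(i)|+|h(\zeta)|\lesssim\delta R$.
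\end{proof}

\begin{lemma}\label{avoid}
The quotient $|X|/\sigma$ is bounded away from zero outside a compact subset of $M$.
\end{lemma}
\begin{proof}
Let $w$ be a centre of colour $p$, treated at time $n$, so that $\Im w\asymp e^{-n+pT}$. Right after its treatment, $|X|\ge c_*\varepsilon_p\sigma(w)$ on $B(w,r)$. Let $D$ be the sum of all terms added later. We estimate $[D]_z$ on this ball by Lemma \ref{kernel}.
\begin{itemize}
\item The terms from (b) contribute $O(e^{-2pT})=O(\varepsilon_pe^{-T/4})$.
\item A colour $p'<p$ contributes at most $C_k\varepsilon_{p'}e^{2(p'-p)T}$, and a colour $p'>p$ at most $C_k\varepsilon_{p'}e^{3(p'-p)T/2}$. Both bounds equal $C_k\varepsilon_pe^{-|p'-p|T/4}$.
\item The later centres $w'$ of colour $p$ have $\Im w'\lesssim y$ and $d(w,w')\ge d_0$. The quantity $(s/y)^{1.05}\sum_{w'}|u(x+is,w')|^3$ is always $O((y/s)^{0.95})$. For bounded $s/y$ it is bounded by the tail of a convergent integral, which tends to $0$ as $d_0\to\infty$. So these centres contribute $C_k\varepsilon_p(o(1)+y^{0.95})$, uniformly, as $d_0\to\infty$.
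\end{itemize}
For large $d_0$, $T$ and $n_0$, Lemma \ref{periods} shows that $X$ changes on $B(w,r)$ by less than $\frac12c_*\varepsilon_p\sigma(w)$. These balls cover $\Omega_0\cap\{H\le H_*\}$ and there are finitely many colours, so the assertion holds on this set. Lemma \ref{wings} covers the rest of the wings.

There remain the finitely many horodiscs of $\D$ whose preimages are not contained in $\Omega_0$. Their parts $\{|\zeta|\ge\lambda_0\}$ lift to $\Omega_0$ if $\lambda_0$ is large. The proof of (\ref{w1}), started at $i\lambda_0$, gives the same formula there with an additional bounded error. So $|X|\gtrsim\Lambda(\lambda)\ge\sigma/2$ for large $\lambda$, and this leaves out only a compact set.
\end{proof}

\begin{lemma}\label{sub}
$\Delta U\gtrsim\kappa\gamma$ on $\Omega_0$.
\end{lemma}
\begin{proof}
Let $z\in B_n$, and let $\Psi^z$ be the restriction of $\Psi$ to the leaf through the final state at $z$. By Lemma \ref{conv}, on $B(z,\varrho+2)$ the states given by $G_{n-1}$ and $G_n$ are $O(\kappa\mu)$-close to this leaf. By Lemma \ref{model}, $U_{n-1}$ and $U_n$ differ from $\chi*\Psi^z$ at $z$ by $O(\kappa\mu m^{7/8})$, together with their derivatives up to order two. Young's inequality gives $\mu m^{7/8}\lesssim m^{9/8}+\omega^2$. Therefore, at $z$,
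$$\Delta U\ge c\kappa\,\LL\Psi^z-C\kappa^2(m^{9/8}+\omega^2)+\Delta V,\qquad\LL\Psi^z\gtrsim\gamma\ge m^{9/8}.$$

If $z$ is in no steered wing, then $\Delta V=0$, and $\omega^2\le m^{9/8}$ by Lemma \ref{wings}. If $z$ is in a steered wing and $H\ge2$, then $\Delta V=\kappa\sum_\iota t(z,w_\iota)^2$ and $\omega^2\le m^{9/8}+\sum_\iota t(z,w_\iota)^2$. In both cases the assertion follows because $\kappa$ is small.

If $z$ is in a steered wing and $H<2$, Lemma \ref{wings} gives $\omega^2\le m^{9/8}$ and $\Delta V\ge-C\kappa Km$. Combined with Lemma \ref{model}, it also gives $\LL\Psi^z\gtrsim m\log(c/\delta)$. The assertion follows because $\delta$ is small in terms of $K$.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{main}
Let $\Sigma$ be the complement in $\mathbb S^2$ of four admissible points, and let $M$ be a bordered Riemann surface. Let $g:M\to\Sigma$ be the composition of a proper holomorphic map $M\to\D$ with the universal covering $\D\to\Sigma$. Then $g$ is the Gauss map of a proper conformal minimal immersion $X:M\to\R^3$ with vanishing flux. This Gauss map omits exactly the four given points.
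\end{theorem}
\begin{proof}
Take $(h,X)$ from Lemma \ref{conv}. The Weierstrass form $h\Phi$ is exact, its Gauss map is $g$, and $g(M)=\Sigma$. By Lemma \ref{avoid}, it is enough to prove that $R\to\infty$ as $y\to0$. In the rest of the proof, additive constants and those hidden in $\lesssim$ may depend on all the parameters.

By Lemmas \ref{conv} and \ref{sub}, $\Delta U$ is at least a fixed multiple of $\kappa$ on the part of $\Omega_0$ within distance $1$ of an active centre. Centres of one colour are $d_0$-separated, and $k\ge4$. So, since $T$ is large in terms of $k$ and $\kappa$,
$$|A(z)|\le2^k\sum_p\varepsilon_p\sum_{\substack{w\text{ active}\\ \text{of colour }p}}|u(z,w)|^4\le\frac1{16\pi}\int_{\Omega_0}|u(z,w)|^4\,\Delta U\,dA(w).$$
Recall that $\log|h|=\Re\PP U+\Re A+O(1)$ and $U=\kappa\log R+O(1)$. For $z=x+iy\in\Omega_0$ put
$$I(z)=\int_y^{e^{-n_0}}\gamma(x+is)\,\frac{ds}s .$$
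We have $|u(z,w)|\gtrsim1$ within distance $1$ of this vertical segment, and $\gamma$ varies by a bounded factor on unit balls. Lemmas \ref{kernel} and \ref{sub} therefore give constants $c',C'>0$ with
\begin{equation}\label{final}
\log|h(z)|+\kappa\log R(z)\ge c'I(z)-C',\qquad z\in\Omega_0 .
\end{equation}
In particular $|h|\gtrsim R^{-\kappa}$. Hence $\log(R/|h|)\lesssim\log(R+3)$, and
\begin{equation}\label{loglog}
|\nabla\log\log(R+3)|\lesssim\frac m{\log(R+3)}\lesssim\gamma .
\end{equation}

Suppose that $R(z)\le R_0$. As $|h|\le R$, inequality (\ref{final}) bounds $I(z)$ in terms of $R_0$. By (\ref{loglog}), $R\le R_1$ on the whole segment above $z$, where $R_1$ depends only on $R_0$. On this segment $m\ge|h|/R\gtrsim R_1^{-1-\kappa}$, so $\gamma$ is bounded below by a positive number depending only on $R_0$. Comparing with the bound for $I(z)$, we see that $\log(1/y)$ is bounded in terms of $R_0$. Thus every set $\{R\le R_0\}$ stays away from $\partial M$, and $X$ is proper.
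\end{proof}

\end{document}
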